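\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\spec}{spec}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Rdo}{\mathbb{R}^d\setminus\{0\}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nua}{\nu^{(\alpha)}}
\newcommand{\pa}{p^{(\alpha)}}
\newcommand{\La}{L^{(\alpha)}}
\newcommand{\spr}[1]{\langle #1\rangle}

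\begin{document}

\title[A short proof of bound state estimates]{A short proof of the bound state estimates for fractional-type Schr\"odinger operators with Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=-L-\kappa|x|^{-\alpha}$, where the L\'evy measure of $L$ is that of the fractional Laplacian with a finite part removed, and $\kappa$ is below the Hardy constant. Jakubowski, Kaleta and Szczypkowski proved pointwise estimates, at the origin and at infinity, for the eigenfunctions of $H$ with negative eigenvalues. Their proof rests on the sharp heat kernel bounds for the fractional Laplacian with Hardy potential. We give an elementary proof of the full theorem, in which no perturbed heat kernel appears. The eigenfunction is compared with a single explicit function of the form $2+r^{-\delta}-r^{-\beta}$. The same comparison gives the matching lower bound for the ground state at the origin, with no further assumption on $L$.
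\end{abstract}

\maketitle

\section{Introduction}

Fix a dimension $d\ge1$ and an exponent $0<\alpha<2\wedge d$. Let $\nua(y)=c_{d,\alpha}|y|^{-d-\alpha}$ be the L\'evy density of $\La=-(-\Delta)^{\alpha/2}$, so that $|\xi|^\alpha=\int_\Rd(1-\cos(\xi\cdot y))\nua(y)\,dy$. Given an even function $\nu\ge0$, we define the operator $L$ by
\[
\widehat{Lf}=-\psi\widehat f,\qquad \psi(\xi)=\int_\Rd(1-\cos(\xi\cdot y))\,\nu(y)\,dy .
\]
The only hypothesis on $\nu$ is the following.

\medskip
\begin{itemize}
\item[\textbf{(A1)}] The function $\sigma:=\nua-\nu$ is non-negative, and $|\sigma|:=\int_\Rd\sigma(y)\,dy<\infty$.
\end{itemize}
\medskip

We study the Schr\"odinger operator
\[
H=-L-V,\qquad V(x)=\frac{\kappa}{|x|^\alpha},\qquad
0<\kappa<\kappa^*:=\frac{2^\alpha\Gamma\big(\frac{d+\alpha}4\big)^2}{\Gamma\big(\frac{d-\alpha}4\big)^2},
\]
understood as a form sum in $L^2(\Rd)$, see Section~\ref{sec:H}. The model case is the relativistic Coulomb operator $\sqrt{-\Delta+m^2}-m-\kappa/|x|$ in $\R^3$. The number $\kappa^*$ is the best constant in Hardy's inequality (Herbst \cite{Herbst}):
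\begin{equation}\label{eq:hardy}
\kappa^*\int_\Rd\frac{|f(x)|^2}{|x|^\alpha}\,dx\le(2\pi)^{-d}\int_\Rd|\xi|^\alpha|\widehat f(\xi)|^2\,d\xi,\qquad f\in L^2(\Rd).
\end{equation}
Put
\[
\kappa_\beta:=\frac{2^\alpha\Gamma\big(\frac{\alpha+\beta}2\big)\Gamma\big(\frac{d-\beta}2\big)}{\Gamma\big(\frac\beta2\big)\Gamma\big(\frac{d-\alpha-\beta}2\big)},\qquad 0<\beta<d-\alpha .
\]
The map $\beta\mapsto\kappa_\beta$ is an increasing bijection of $(0,\frac{d-\alpha}2]$ onto $(0,\kappa^*]$, see \cite{FLS} or \cite[Section~4]{BDK}. Throughout, $\delta$ is the number such that
\[
0<\delta<\frac{d-\alpha}2\qquad\text{and}\qquad\kappa_\delta=\kappa .
\]
The heat kernel and the resolvent kernel of $L$ are
\[
p_t(x)=(2\pi)^{-d}\int_\Rd e^{-t\psi(\xi)}e^{-ix\cdot\xi}\,d\xi,\qquad
g_\lambda(x)=\int_0^\infty e^{-\lambda t}p_t(x)\,dt,\qquad t,\lambda>0 .
\]

The purpose of this note is to give a short proof of the following theorem of Jakubowski, Kaleta and Szczypkowski \cite[Theorem~1.1]{JKS}. We have written into the statement the normalisation of $\varphi$ and the choice of sign of the ground state, which are conventions in \cite{JKS}.

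\begin{theorem}\label{th:main}
Assume \textup{(A1)} and $0<\kappa<\kappa^*$. Suppose that $H\varphi=E\varphi$, where $E<0$ and $\|\varphi\|_2=1$. Then $\varphi$ can be chosen continuous on $\Rdo$, and the following hold.
\begin{itemize}
\item[(a)] For each $R>0$ there is $c=c(d,\alpha,\kappa,R)$ such that
\[
|\varphi(x)|\le c\,e^{|\sigma|+E}|x|^{-\delta},\qquad 0<|x|\le R .
\]
\item[(b)] For each $\eps\in(0,|E|)$ there are $R=R(\alpha,\kappa,\eps)\ge1$ and $c=c(d,\alpha,\kappa,|\sigma|,\eps)$ such that
\begin{equation}\label{eq:upper}
|\varphi(x)|\le c\sup_{|y|\le R}g_{|E|-\eps}(x-y),\qquad x\ne0 .
\end{equation}
If $\varphi$ is a ground state, that is, $E=\inf\spec(H)$, then $\varphi\ge0$ after multiplication by a constant of modulus one, and for some $\widetilde c>0$,
\begin{equation}\label{eq:lower}
\varphi(x)\ge\widetilde c\inf_{|y|\le1}g_{|E|}(x-y),\qquad x\ne0 .
\end{equation}
\end{itemize}
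\end{theorem}

Bounds of type (b) go back to Carmona, Masters and Simon \cite{CMS}, who worked with Kato class potentials. The Hardy potential lies just outside that class. The main difficulty is then to pass from $L^2$ information to a pointwise bound with the exact exponent $\delta$.

In \cite{JKS} this is done as follows. A kernel $\widetilde p$ is built as a perturbation series. It is bounded by means of the sharp heat kernel estimate for $\La+V$ due to Bogdan, Grzywny, Jakubowski and Pilarczyk \cite{BGJP}, and it is shown to be continuous. An analysis of quadratic forms, which needs further results of \cite{BGJP}, then identifies $\widetilde p$ with the kernel of $e^{-tH}$.

The later treatments known to us also depend on \cite{BGJP}. For relativistic operators, Frank and Merz \cite{FM} replace the series by Trotter's formula before applying the same heat kernel estimate. In that setting they get more than (a): they bound the sum of squares of all bound states, and they allow $\kappa=\kappa^*$. Kaleta, Schilling and Sztonyk \cite{KSS} obtain sharp decay rates at infinity. They assume boundedness and continuity outside a ball, and refer to \cite{BGJP,JKS} for this property in the case of Hardy potentials. In related problems the singularity $|x|^{-\delta}$ has been reached by desingularizing weights \cite{KS}, by Moser iteration after a ground state transform \cite{DMPS}, and by an extension problem with a monotonicity formula \cite{FF}.

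The present proof uses none of these results or methods. Its ingredients are \eqref{eq:hardy} and the monotonicity of $\kappa_\beta$, both of which are needed to state the theorem, together with the Fourier transform of $|x|^{-\beta}$ and textbook facts about free kernels and quadratic forms. We integrate the eigenvalue equation along the \emph{free} semigroup up to a \emph{finite} time. This gives
\[
|\varphi|\le a+K|\varphi|,
\]
where $a$ is a constant, obtained from the Cauchy--Schwarz inequality, and $K$ is a positive integral operator, symmetric with respect to a weight. If the time is short, an explicit function $w$, comparable to $1+|x|^{-\delta}$, satisfies $w\ge a+Kw$ (Lemma~\ref{lem:barrier}). Pairing $(|\varphi|-w)_+$ with $w$ then shows that $|\varphi|\le w$ (Lemma~\ref{lem:comparison}). No iteration is needed. Section~\ref{sec:kernels} contains these two lemmas, and Section~\ref{sec:ef} deduces Theorem~\ref{th:main}.

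Several ideas are borrowed. The domination \eqref{eq:domination} is the starting point of \cite{JKS}, following Ryznar \cite{Ryznar}. Part (b) keeps the plan of \cite[Section~4]{JKS}, namely the equation $\varphi=g_{|E|}*(V\varphi)$ and the splitting of $V$ at height $\eps$, but one use of the resolvent identity replaces the induction on convolution powers. Dynkin's formula for $|x|^{-\beta}$ and the use of the gap $\kappa-\kappa_\beta$ appear in \cite[Section~3]{BGJP}, where they serve to study the perturbed kernel; see also \cite{BDK} and the recent general treatment by Jakubowski and Szczypkowski \cite{JS}. Correcting one power by another is a familiar way to build barriers for local Hardy operators. Lemma~\ref{lem:comparison} is a variant of the classical pairing argument behind Schur's test and the Perron--Frobenius theorem; see \cite{FNV} for a study of the equation $u=1+Ku$. Our contribution is to combine these devices at a finite time, so that the perturbed semigroup is not needed at all.

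Changing one sign in the barrier shows that (a) is sharp. The next result is not used in the proof of Theorem~\ref{th:main}.

\begin{theorem}\label{th:gs}
In the setting of Theorem~\ref{th:main}, let $\varphi\ge0$ be a ground state. Then for each $R>0$ there is $c>0$ such that
\[
\varphi(x)\ge c|x|^{-\delta},\qquad 0<|x|\le R .
\]
\end{theorem}

In \cite{JKS} this bound is derived for the relativistic model from the heat kernel estimates of \cite{JKS2}. We are not aware of an earlier proof under (A1) alone. The paper \cite{JKS} also contains two theorems on the kernel $\widetilde p$, which we do not reprove. Under an additional condition (A2), they give an upper bound for $\widetilde p$, and show that the matching lower bound is equivalent to the conclusion of Theorem~\ref{th:gs} \cite[Theorems~1.2 and~1.3]{JKS}. The two-sided estimate of $\widetilde p$ conjectured there under (A1) and (A2) therefore holds whenever $\kappa<\kappa^*$ and $H$ has a ground state of negative energy. Theorem~\ref{th:gs} is proved in Section~\ref{sec:gs}, and Section~\ref{sec:coulomb} treats the Coulomb model.

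We write $B_R=\{x:|x|\le R\}$, $h_\beta(x)=|x|^{-\beta}$ and $\widehat f(\xi)=\int_\Rd e^{ix\cdot\xi}f(x)\,dx$. The symbols $\wedge$ and $\vee$ denote minimum and maximum. Relations between functions hold almost everywhere, unless the points are specified.

\section{Integral kernels and supersolutions}\label{sec:kernels}

\subsection{General comparison principle}

\begin{lemma}\label{lem:comparison}
Let $k,W,u,w\ge0$ be a.e.\ finite Borel functions on $\Rd$, with $k$ even and $\int u^2W\,dx<\infty$. Put $Kf=k*(Wf)$. Suppose that for some number $a>0$,
\[
u\le a+Ku\qquad\text{and}\qquad w\ge a+Kw\qquad\text{on }\{W>0\}.
\]
Then $u\le w$ on $\{W>0\}$.
\end{lemma}

\begin{proof}
For $f,g\ge0$ write $\spr{f,g}=\int fgW\,dx$. By Tonelli's theorem, $\spr{Kf,g}=\spr{f,Kg}$. Let $v=(u-w)_+$. On $\{W>0\}$ we have $u\le a+Kw+Kv\le w+Kv$, and so $v\le Kv$. Hence
\[
\spr{v,a}+\spr{v,w}\le\spr{v,a}+\spr{Kv,w}=\spr{v,a+Kw}\le\spr{v,w}.
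\]
Since $vw\le u^2$, the number $\spr{v,w}$ is finite. Thus $\spr{v,a}=0$.
\end{proof}

\subsection{Kernels of the free operators}

By (A1),
\begin{equation}\label{eq:symbol}
\psi(\xi)=|\xi|^\alpha-|\sigma|+\widehat\sigma(\xi).
\end{equation}
In particular $e^{-t\psi}$ is integrable. The functions $p_t$ form a convolution semigroup of even, bounded probability densities, jointly continuous in $t>0$ and $x$. For $\sigma=0$ we denote them by $\pa_t$. Plancherel's theorem and the classical formula for the Riesz kernel give
\begin{equation}\label{eq:stable}
\|\pa_t\|_2=c_0\,t^{-d/(2\alpha)},\qquad\int_0^\infty\pa_s(x)\,ds=c_1|x|^{\alpha-d},
\end{equation}
where $c_0$ and $c_1$ depend only on $d$ and $\alpha$. By \eqref{eq:symbol} we have $e^{|\sigma|t}e^{-t|\xi|^\alpha}=e^{-t\psi}e^{t\widehat\sigma}$. Expanding the last factor, we get
\begin{equation}\label{eq:domination}
e^{|\sigma|t}\pa_t=p_t+\sum_{n\ge1}\frac{t^n}{n!}\,p_t*\sigma^{*n}\ge p_t .
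\end{equation}

The kernel $g_\lambda$ is even and integrable, and $\widehat g_\lambda=1/(\lambda+\psi)$. It is also strictly positive everywhere. Indeed, $p_1(0)>0$, so $p_1(x)>0$ for $|x|<r$, with some $r>0$. Then $p_n(x)=p_1^{*n}(x)>0$ for $|x|<nr$, and $t\mapsto p_t(x)$ is continuous.

We shall apply $L$ both to eigenfunctions and to powers. Let $\X$ be the space of those $f\in L^1+L^\infty$ whose distributional Fourier transform also lies in $L^1+L^\infty$. It contains $L^1+L^2$. If $k\in L^1$ and $f\in\X$, then $k*f\in\X$ and $\widehat{k*f}=\widehat k\widehat f$, as one sees by approximating $k$ in $L^1$ by Schwartz functions. For $f,F\in\X$ and $\lambda\ge0$,
\[
(\lambda-L)f=F\qquad\text{will mean that}\qquad(\lambda+\psi)\widehat f=\widehat F .
\]
The classical formula \cite[Chapter~V, \S1]{Stein}
\[
\widehat{h_\beta}=2^{d-\beta}\pi^{d/2}\,\frac{\Gamma\big(\frac{d-\beta}2\big)}{\Gamma\big(\frac\beta2\big)}\,h_{d-\beta},\qquad0<\beta<d,
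\]
shows that $h_\beta\in\X$ for these $\beta$, and that
\begin{equation}\label{eq:powers}
-\La h_\beta=\kappa_\beta h_{\alpha+\beta},\qquad0<\beta<d-\alpha .
\end{equation}

\begin{lemma}[Dynkin's formula]\label{lem:dynkin}
Let $f,F\in\X$, $\lambda\ge0$ and $(\lambda-L)f=F$. Then for $t>0$,
\[
f=e^{-\lambda t}p_t*f+g_{\lambda,t}*F,\qquad\text{where}\quad g_{\lambda,t}:=\int_0^te^{-\lambda s}p_s\,ds .
\]
If $\lambda>0$, then also $f=g_\lambda*F$.
\end{lemma}

\begin{proof}
Take Fourier transforms, and use $(\lambda+\psi)\widehat g_{\lambda,t}=1-e^{-t(\lambda+\psi)}$ and $(\lambda+\psi)\widehat g_\lambda=1$.
\end{proof}

\subsection{A supersolution for the fractional Hardy potential}

Let $k_t:=\int_0^t\pa_s\,ds$. This is an even, non-negative function with integral $t$.

\begin{lemma}\label{lem:barrier}
There is $\tau=\tau(d,\alpha,\kappa)>0$ with the following property. For each $\mu>0$ there is a function $w$ such that
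\[
1\le w\le2+\mu^{-\delta/\alpha}h_\delta\qquad\text{and}\qquad w\ge\tfrac12+k_{\tau/\mu}*\big((V+\mu)w\big).
\]
\end{lemma}

\begin{proof}
Fix $\beta$ with $0\vee(\delta-\alpha)<\beta<\delta$. Write $r=\mu^{1/\alpha}|x|$, so that $V=\mu\kappa r^{-\alpha}$, and set
\[
w:=2+r^{-\delta}-r^{-\beta}.
\]
The bounds on $w$ hold because $0\le r^{-\beta}\le1+r^{-\delta}$. By \eqref{eq:powers},
\[
-\La(w-2)=F:=\mu\big(\kappa r^{-\alpha-\delta}-\kappa_\beta r^{-\alpha-\beta}\big).
\]
In the difference $(V+\mu)w-F$ the terms with $r^{-\alpha-\delta}$ cancel:
\[
(V+\mu)w-F=\mu\Big[2+r^{-\delta}-r^{-\beta}+2\kappa r^{-\alpha}-(\kappa-\kappa_\beta)r^{-\alpha-\beta}\Big].
\]
The bracket tends to $2$ as $r\to\infty$. It tends to $-\infty$ as $r\to0$, since $\kappa_\beta<\kappa$ and $\alpha+\beta>\alpha\vee\delta$. So it is bounded above by some $M=M(d,\alpha,\kappa)>0$. We apply Lemma~\ref{lem:dynkin} to $w-2$, with $\sigma=0$ and $\lambda=0$. As $\pa_t*2=2$ and $w\ge1$, we obtain
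\[
w=\pa_t*w+k_t*F\ge1-M\mu t+k_t*\big((V+\mu)w\big).
\]
Take $\tau=1/(2M)$ and $t=\tau/\mu$.
\end{proof}

\section{Pointwise estimates of bound states}\label{sec:ef}

\subsection{The Schr\"odinger operator and the eigenvalue equation}\label{sec:H}

The quadratic form of $-L$ is
\begin{equation}\label{eq:form}
\E[f]=(2\pi)^{-d}\int_\Rd\psi|\widehat f|^2\,d\xi=\frac12\int_\Rd\int_\Rd|f(x)-f(y)|^2\nu(x-y)\,dx\,dy,
\end{equation}
with domain $\D(\E)=\{f\in L^2:\E[f]<\infty\}$. The two expressions agree by Plancherel's theorem. From \eqref{eq:hardy} and \eqref{eq:symbol} we get
\[
\int_\Rd V|f|^2\,dx\le\frac{\kappa}{\kappa^*}\big(\E[f]+2|\sigma|\,\|f\|_2^2\big).
\]
Since $\kappa<\kappa^*$, the form $\E[f]-\int V|f|^2\,dx$ is closed and bounded below on $\D(\E)$. As in \cite{JKS}, $H$ is the self-adjoint operator of this form.

From now on $\varphi$ and $E$ are as in Theorem~\ref{th:main}. As $\varphi\in\D(\E)$, we have
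\begin{equation}\label{eq:energy}
\int_\Rd V|\varphi|^2\,dx<\infty .
\end{equation}
The potential $V$ is integrable on $B_1$ and bounded outside $B_1$. By \eqref{eq:energy} and the Cauchy--Schwarz inequality, $V\varphi\in L^1+L^2\subset\X$. Testing $H\varphi=E\varphi$ against Schwartz functions gives $(\psi-E)\widehat\varphi=\widehat{V\varphi}$. In other words, $(\lambda-L)\varphi=(V+E+\lambda)\varphi$ for all $\lambda\ge0$. Lemma~\ref{lem:dynkin} now yields
\begin{align}
\varphi&=e^{-\lambda t}p_t*\varphi+g_{\lambda,t}*\big((V+E+\lambda)\varphi\big),\qquad\lambda\ge0,\ t>0,\label{eq:finite}\\
\varphi&=g_{|E|}*(V\varphi).\label{eq:resolvent}
\end{align}

\subsection{Estimate at the origin and continuity}

The next proposition is a sharper form of part (a).

\begin{proposition}\label{prop:origin}
The number $\mu=|\sigma|+E$ is positive. The function $\varphi$ has a version continuous on $\Rdo$, and there is $c=c(d,\alpha,\kappa)$ such that
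\begin{equation}\label{eq:origin}
|\varphi(x)|\le c\Big(\mu^{\frac d{2\alpha}}+\mu^{\frac{d-2\delta}{2\alpha}}|x|^{-\delta}\Big),\qquad x\ne0 .
\end{equation}
\end{proposition}

\begin{proof}
First let $\mu$ be any positive number with $\mu\ge|\sigma|+E$. Take $\tau$ and $w$ from Lemma~\ref{lem:barrier}, and put
\[
t=\tau/\mu,\qquad\lambda=\mu-E,\qquad W=V+\mu,\qquad a=c_0\,t^{-d/(2\alpha)} .
\]
Since $\lambda\ge|\sigma|$, \eqref{eq:domination} gives $e^{-\lambda s}p_s\le\pa_s$ for all $s>0$, and so $g_{\lambda,t}\le k_t$. By \eqref{eq:finite}, the Cauchy--Schwarz inequality and \eqref{eq:stable},
\[
|\varphi|\le\pa_t*|\varphi|+k_t*(W|\varphi|)\le a+k_t*(W|\varphi|).
\]
By Lemma~\ref{lem:barrier},
\[
2aw\ge a+k_t*(W\cdot2aw).
\]
In view of \eqref{eq:energy}, Lemma~\ref{lem:comparison} applies and gives $|\varphi|\le2aw$. This is \eqref{eq:origin} for almost every $x$, with $c=4c_0\tau^{-d/(2\alpha)}$.

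Both exponents of $\mu$ in \eqref{eq:origin} are positive. If $|\sigma|+E\le0$, we could let $\mu\to0$ and conclude that $\varphi=0$. Hence $|\sigma|+E>0$, and we may take $\mu=|\sigma|+E$.

To prove continuity, consider
\[
\varphi_n:=e^{-\lambda t}p_t*\varphi+g_{\lambda,t}*\big(\I_{B_{1/n}^c}W\varphi\big),\qquad n\ge1 .
\]
The first term is a convolution of two $L^2$ functions. By the bound just proved, the second is a convolution of an $L^1$ function with an $L^\infty$ function. Hence $\varphi_n$ is continuous. By \eqref{eq:stable} we have $g_{\lambda,t}\le k_t\le c_1h_{d-\alpha}$. So at every $x$ with $|x|\ge2/n$, the value $\varphi_n(x)$ differs from the right-hand side of \eqref{eq:finite} by at most
\[
c_1(|x|/2)^{\alpha-d}\int_{B_{1/n}}W|\varphi|\,dy .
\]
This tends to $0$ locally uniformly on $\Rdo$, because $W\varphi$ is locally integrable. Thus the right-hand side of \eqref{eq:finite} is a version of $\varphi$ continuous on $\Rdo$. For this version, \eqref{eq:origin} holds at every $x\ne0$.
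\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\,\textup{(a)}]
Use \eqref{eq:origin}. For $\gamma>0$ the function $\mu^\gamma e^{-\mu}$ is bounded on $(0,\infty)$, and $1\le R^\delta|x|^{-\delta}$ for $0<|x|\le R$.
\end{proof}

\subsection{Estimates at infinity}

\begin{proof}[Proof of Theorem~\ref{th:main}\,\textup{(b)}]
\emph{Upper bound.} Put $u=|\varphi|$, $g=g_{|E|-\eps}$ and $\rho=(\kappa/\eps)^{1/\alpha}$, so that $V\le\eps$ outside $B_\rho$. By \eqref{eq:resolvent} we have $u\le g_{|E|}*(Vu)$. The resolvent identity $g=g_{|E|}+\eps\,g*g_{|E|}$ then gives
\[
u+\eps\,g*u\le g*(Vu)\le g*(\I_{B_\rho}Vu)+\eps\,g*u .
\]
The function $g*u$ lies in $L^2$, so we may cancel it. This leaves $u\le g*(\I_{B_\rho}Vu)$. Fix $x\ne0$ and let $R=\rho+1$. For almost every $z$ with $|z-x|<1$ we get
\[
u(z)\le\Big(\int_{B_\rho}Vu\,dy\Big)\sup_{|y|\le R}g(x-y).
\]
By continuity of $u$, the same holds at $z=x$. By part (a) and $\alpha+\delta<d$, the integral is at most $c(d,\alpha,\kappa,\eps)\,e^{|\sigma|}$. This proves \eqref{eq:upper}.

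\smallskip
\emph{Lower bound.} Let $E=\inf\spec(H)$. We begin with the usual positivity argument. By \eqref{eq:form}, $\E[|\varphi|]\le\E[\varphi]$. So $|\varphi|$ also minimises the form of $H$ on the unit sphere, and is therefore an eigenfunction with eigenvalue $E$. Applying \eqref{eq:resolvent} to $\varphi$ and to $|\varphi|$, we get
\[
\big|g_{|E|}*(V\varphi)\big|=|\varphi|=g_{|E|}*(V|\varphi|)>0 .
\]
This is a case of equality in the triangle inequality. Since $g_{|E|}$ and $V$ are strictly positive, $\varphi$ has constant argument. We may thus assume that $\varphi>0$ almost everywhere.

Fix $x\ne0$. By \eqref{eq:resolvent}, for almost every $z$ with $|z-x|<1/2$,
\[
\varphi(z)\ge\int_{B_{1/2}}g_{|E|}(z-y)V(y)\varphi(y)\,dy\ge\Big(\int_{B_{1/2}}V\varphi\,dy\Big)\inf_{|y|\le1}g_{|E|}(x-y).
\]
Letting $z\to x$ gives \eqref{eq:lower}. The proof of Theorem~\ref{th:main} is complete.
\end{proof}

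\section{Lower estimate of the ground state at the origin}\label{sec:gs}

The supersolution in Lemma~\ref{lem:barrier} was built from a difference of two powers. We now use a sum of two powers as a subsolution, and let $\varphi$ play the role of the supersolution.

\begin{proof}[Proof of Theorem~\ref{th:gs}]
In this proof the constants may depend on everything except $x$. Put $\gamma=\delta(1+\alpha/d)$, so that $\gamma<\alpha+\delta$. We first estimate $\sigma*h_\delta$. For $x\ne0$ let $s=\frac12(1\wedge|x|)^{1+\alpha/d}$. Then $s\le|x|/2$ and $s^d\le|x|^{d+\alpha}$. Splitting the integral at $|y|=s$ and using $\sigma\le\nua$, we find
\begin{equation}\label{eq:sigma}
\int_\Rd\sigma(x-y)|y|^{-\delta}\,dy\le|\sigma|s^{-\delta}+c_2|x|^{-d-\alpha}s^{d-\delta}\le(|\sigma|+c_2)s^{-\delta}\le c_3\big(1+|x|^{-\gamma}\big).
\end{equation}

Fix $\beta$ with $0\vee(\gamma-\alpha)<\beta<\delta$, and let $u=h_\delta+h_\beta$. Note that $u\le1+2h_\delta$. Put $\lambda=|E|$, so that $\lambda<|\sigma|$ by Proposition~\ref{prop:origin}. From \eqref{eq:symbol}, \eqref{eq:powers} and \eqref{eq:sigma} we get
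\begin{align*}
(\lambda-L)u&=Vu-(\kappa-\kappa_\beta)h_{\alpha+\beta}+(\lambda-|\sigma|)u+\sigma*u\\
&\le Vu-(\kappa-\kappa_\beta)h_{\alpha+\beta}+c_4(1+h_\gamma)\le Vu+c_5,
\end{align*}
because $\alpha+\beta>\gamma$. Let $W=\I_{B_R}V$. Since $Vu$ is bounded outside $B_R$, Lemma~\ref{lem:dynkin} gives a number $a>0$ such that
\[
u\le a+g_\lambda*(Wu).
\]

The function $\I_{B_R^c}V\varphi$ is bounded, non-negative and not almost everywhere zero. Its convolution with $g_\lambda$ is therefore continuous and strictly positive, so it is at least some $b>0$ on $B_R$. By \eqref{eq:resolvent},
\[
\varphi\ge b+g_\lambda*(W\varphi)\qquad\text{on }B_R .
\]
Finally, $\int u^2W\,dx<\infty$ because $\alpha+2\delta<d$. Lemma~\ref{lem:comparison} with $w=(a/b)\varphi$ gives $h_\delta\le u\le(a/b)\varphi$ almost everywhere on $B_R$. By continuity, this holds for all $0<|x|\le R$.
\end{proof}

\section{Application to the relativistic Coulomb model}\label{sec:coulomb}

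Let $d=3$, $\alpha=1$, $m>0$ and $0<\kappa<2/\pi$, and consider $H_m=\sqrt{-\Delta+m^2}-\kappa/|x|$. Here $\delta\in(0,1)$ solves $(1-\delta)\tan\frac{\pi\delta}2=\kappa$. The operator $L=m-\sqrt{-\Delta+m^2}$ satisfies (A1) with $|\sigma|=m$, see \cite[Lemma~2]{Ryznar}.

\begin{corollary}
Let $H_m\varphi=E_m\varphi$, where $E_m<m$ and $\|\varphi\|_2=1$. Then $E_m>0$, the function $\varphi$ can be chosen continuous on $\R^3\setminus\{0\}$, and
\[
|\varphi(x)|\le c\,E_m^{3/2}\big(1+(E_m|x|)^{-\delta}\big),\qquad x\ne0,
\]
where $c$ depends only on $\kappa$. If $\varphi$ is the ground state, then $|x|^\delta|\varphi(x)|$ lies between two positive constants for $0<|x|\le1$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:origin} and Theorem~\ref{th:gs} to $H=H_m-m$, for which $|\sigma|+E=E_m$.
\end{proof}

The exponential decay rate $\sqrt{m^2-E_m^2}$ is obtained by inserting the resolvent estimates of \cite{CMS} into Theorem~\ref{th:main}\,(b); this is carried out in \cite[Section~6]{JKS}.

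\end{document}
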